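\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{obs}[thm]{Observation}
\newtheorem{recall}[thm]{Recall}

\newcommand{\Strat}{\underline{\mathrm{Strat}}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Pa}{\mathrm{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ax}[2]{\ensuremath{(\mathrm{#1}_{#2})}}
\newcommand{\axs}[1]{\ensuremath{(\mathrm{#1})}}
\newcommand{\cu}[1]{\langle #1\rangle}
\newcommand{\ul}{\underline}

\title{Gray-Complicial Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Street-Roberts conjecture, proved by Verity, identifies strict $\omega$-categories with complicial sets. We weaken Roberts' thinness axiom and prove that the resulting larger category of stratified sets is equivalent to the category of Gray $\omega$-categories, that is, of categories enriched in $\omega$-categories under the lax Gray tensor product. Verity's equivalence is the case in which the interchange law holds. None of our axioms can be dropped, and we also determine exactly which subsets of Roberts' axioms characterise the nerves of strict $\omega$-categories.
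\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical Background}

A \emph{stratified set} is a simplicial set with a class of \emph{thin} simplices which includes every degenerate simplex and no vertex. Given an $n$-simplex $x$, write $x_B$ for its face on a non-empty set $B\subseteq[n]$ of vertices and $x_{-i}$ for the facet omitting $i$. For $0<k<n$ we call $x$ \emph{$k$-admissible} if $x_B$ is thin whenever $k-1,k,k+1\in B$. A $k$-horn is admissible if the same is true of the faces it contains. Roberts~\cite{Roberts} called a stratified set \emph{complicial} if it satisfies the following axioms for all $0<k<n$.
\begin{itemize}
\item[\axs{D}] Every thin $1$-simplex is degenerate.
\item[\ax{F}{n,k}] Every admissible $k$-horn has a unique thin $n$-simplex as a filler.
\item[\ax{T}{n,k}] If an $n$-simplex $x$ is $k$-admissible and $x_{-(k-1)}$ and $x_{-(k+1)}$ are thin, then $x_{-k}$ is thin.
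\end{itemize}
He conjectured that these structures are the nerves of strict $\omega$-categories. Street constructed the nerve~\cite{Street87} and showed that it satisfies the axioms~\cite{Street88}, and Verity~\cite{Verity} proved that it is an equivalence.

The filler axioms supply composites, and the thinness axioms supply the laws which they obey. We shall see that the interchange law can be separated from the other laws by a small change to \ax{T}{n,k}. Call $x_{[0,k]}$ the \emph{front face} and $x_{[k,n]}$ the \emph{back face} of $x$ at $k$, and consider two weaker axioms.
\begin{itemize}
\item[\ax{R}{n,k}] The axiom \ax{T}{n,k} holds for those $x$ whose back face at $k$ is thin.
\item[\ax{L}{n,k}] The axiom \ax{T}{n,k} holds for those $x$ whose front face at $k$ is thin.
\end{itemize}
Note that $\ax{R}{n,1}=\ax{T}{n,1}$ and $\ax{L}{n,n-1}=\ax{T}{n,n-1}$.

\begin{defn}[Gray-complicial sets]\label{gc}
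A stratified set is \emph{Gray-complicial} if it satisfies \axs{D}, every \ax{F}{n,k}, and \ax{R}{n,k} for $1\le k\le n-2$.
\end{defn}

A \emph{Gray $\omega$-category} is a small category enriched in strict $\omega$-categories under the lax Gray tensor product~\cite{AM}. In such a structure the two horizontal composites of a pair of cells are related by a higher cell, their \emph{interchanger}, which need not be invertible. Strict $\omega$-categories and the Gray-categories of~\cite{GPS} are examples. Our main result is that Gray $\omega$-categories and Gray-complicial sets form equivalent categories.

\subsection{Relationships to Other Work}

The closest earlier results are Verity's. Besides the equivalence itself, we use his tensor product, and we follow his strategy of recovering a stratified set from a category of paths~\cite{Verity}. Our nerve is, up to conventions, his stratified form~\cite{VerityII} of Cordier's homotopy coherent nerve~\cite{Cordier}. He used it to represent categories enriched in weak complicial sets, under the cartesian product, faithfully as weak complicial sets. Here the enrichment is lax, fillers are unique, and we prove fullness and identify the image.

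Steiner gave an equational description of the nerves of strict $\omega$-categories by means of wedge operations~\cite{SteinerAlg,SteinerComp}, as well as a cubical form of the Street-Roberts theorem~\cite{SteinerCub}. We take from this work, and from~\cite{ABS}, the techniques of wedging and folding. Lemma~\ref{box} is a thin filler result of the kind found in~\cite{SteinerCub}. Our treatment of slices is a strict and lax analogue of the straightening of a slice in~\cite{Lurie}.

More recent extensions of Verity's theorem are homotopical. Loubaton~\cite{Loubaton} compares weak complicial sets with $(\infty,n)$-categories, and Gepner and Heine~\cite{GH} present $(\infty,\infty)$-categories as sheaves on oriented polytopes. The higher categories described by those theorems satisfy the interchange law up to equivalence, so they do not include general Gray $\omega$-categories. We know of no earlier characterisation of the nerves of the latter, nor of any determination of the dependencies among Roberts' axioms.

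\subsection{Overview and Structure}

Section~\ref{background} collects the facts which we quote from~\cite{Verity}. Section~\ref{calculus} develops a calculus of wedges and prisms, and shows that a Gray-complicial set satisfies all of the axioms \ax{R}{n,k} and \ax{L}{n,k}. In section~\ref{paths} we construct the Gray $\omega$-category $\Pa X$ of paths in a Gray-complicial set $X$. In section~\ref{nerves} we prove that $\Pa$ is inverse to the nerve (theorem~\ref{main}).

Section~\ref{revisited} returns to strict $\omega$-categories. We show that \ax{T}{p+q,p} is precisely the interchange law for $p$-cells and $q$-cells, and that our equivalence extends that of Verity. We then prove that both characterisations are sharp (theorem~\ref{minimal}). No axiom of definition~\ref{gc} can be omitted. From Roberts' list one may omit \ax{T}{2,1} and, for each $n\ge3$, either one of \ax{T}{n,1} and \ax{T}{n,n-1}, but nothing more.

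\section{Some Complicial Background}\label{background}

\begin{notation}
We allow the vertices of a simplex to be indexed by any finite linear order, and then speak of admissibility, or of an axiom, \emph{at} a named vertex. To \emph{fill $x$ at $v$} is to obtain $x$ and $x_{-v}$ from the other facets by \axs{F}. A simplex is \emph{constant} if it is a degeneracy of a vertex. We write $\star$ for the join, $A^\circ$ for $A$ with the order of vertices reversed, and $I=\Delta[1]$. In $\Delta[n]$ only the degenerate simplices are thin. Stratified sets and thinness preserving simplicial maps form the category $\Strat$.
\end{notation}

\begin{recall}[results of Verity]
We use the following facts from~\cite{Verity}. Section numbers refer to the arXiv version.
\begin{enumerate}[(V1)]
\item (\S\S7.2, 7.3) There is a monoidal structure $\otimes$ on $\Strat$, with $(A\otimes B)^\circ\cong B^\circ\otimes A^\circ$. The underlying simplicial set of $A\otimes B$ is $A\times B$, and an $r$-simplex $(\alpha,\beta)$ is thin iff for each $p\in[r]$ one of $\alpha_{[0,p]}$ and $\beta_{[p,r]}$ is thin. The \emph{cylinder} of a $p$-simplex $\alpha$ and a $q$-simplex $\beta$ is the $(p+q)$-simplex which runs first through $\alpha$ and then through $\beta$. It is thin iff $\alpha$ or $\beta$ is thin.
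\item (\S\S7.5, 8.3, 9.1) If $H$ is complicial then there are complicial sets $A\Rightarrow H$ and $H\Leftarrow A$ representing $\Strat(A\otimes-,H)$ and $\Strat(-\otimes A,H)$. A simplex $I\otimes\Delta[m]\to H$ of $I\Rightarrow H$ with $m\geq 1$ is thin iff its two ends and the cylinder of the top simplices of $I$ and $\Delta[m]$ are thin in $H$. The dual holds for $H\Leftarrow I$.
\item (\S8.4) If $H$ is complicial then so is its superstructure $|H|_r$, consisting of the simplices all of whose faces of dimension greater than $r$ are thin.
\item (\S10.1) Define $e\colon I\otimes\Delta[m]\to\Delta[m+1]$ by $e(0,i)=0$ and $e(1,i)=i+1$. A stratified map from $I\otimes\Delta[m]$ to a complicial set which is constant on $\{0\}\times\Delta[m]$ factors uniquely through $e$.
\item (Theorems 255 and 266 of the published version) Street's nerve is an equivalence between $\omega$-categories and complicial sets. It identifies the lax Gray tensor product with the complicial reflection of $\otimes$.
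\end{enumerate}
\end{recall}

By (V5) we may, and shall, regard a Gray $\omega$-category as a category $\C$ enriched in $(\Strat,\otimes)$ whose homs are complicial. Its composition is written $\C(a,b)\otimes\C(b,c)\to\C(a,c)$, $(\alpha,\beta)\mapsto\alpha\cdot\beta$. Morphisms are enriched functors. The proof of theorem~\ref{main} makes no other use of (V5).

\section{Wedges, Prisms and Thinness}\label{calculus}

\subsection{Wedges}

\begin{lemma}[wedges]\label{wedge}
Suppose that $X$ satisfies every \ax{F}{n,k}. Let $S=[s,k-1]$ and $T=[k+1,t]$ be non-empty intervals in $[n]$. Two simplices of $X$, on $[n]\setminus S$ and $[n]\setminus T$, which agree on their common vertices are faces of a unique $n$-simplex in which every face that contains $k$ and meets both $S$ and $T$ is thin. We call it their \emph{$(S,k,T)$-wedge}, or their \emph{$k$-wedge} if $S$ and $T$ are singletons.

Conversely, if all $k$-wedges exist and are unique then every \ax{F}{n,k} holds.
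\end{lemma}

\begin{proof}
The faces not yet given are those which meet both $S$ and $T$. They come in pairs $B$ and $B\setminus\{k\}$ with $k\in B$. Take these $B$ in order of increasing size and fill each at $k$. The horn is available and admissible because the neighbours of $k$ in $B$ lie in $S$ and $T$. Every step is forced.

Conversely, given an admissible $k$-horn, form the $k$-wedge of its facets omitting $k\pm1$. Each remaining facet of the horn is admissible at $k$, so by uniqueness it is the corresponding facet of this wedge. Any thin filler is admissible, hence equal to the wedge.
\end{proof}

\begin{cor}[cf.~{\cite[\S8.3]{Verity}}]\label{tempered}
Suppose that $X$ satisfies \axs{D} and every \ax{F}{n,k}. If all faces of an $n$-simplex $y$ which contain $j$ and $j+1$ are thin, then $y$ is degenerate at $(j,j+1)$. In particular \ax{T}{2,1} holds, and a map into $X$ which preserves face operators and thinness also preserves degeneracies.
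\end{cor}

\begin{proof}
The edge $y_{\{j,j+1\}}$ is degenerate. If $j+1<n$ then $y_{[j,n]}$ is the $(\{j\},j+1,[j+2,n])$-wedge of this edge and $y_{[j+1,n]}$, so it is degenerate at $(j,j+1)$ by uniqueness. If $j>0$ then $y$ is the $([0,j-1],j,\{j+1\})$-wedge of $y_{[j,n]}$ and $y_{-(j+1)}$, and uniqueness applies again.
\end{proof}

\subsection{Folding}

From here to the end of section~\ref{paths}, $X$ is a Gray-complicial set. So far \axs{R} is available only at vertices which are followed by at least two others.

\begin{lemma}[folding lemma]\label{fold}
Let $w$ be an $n$-simplex, let $2\le k<n$ and put $T=[k+1,n]$. Suppose that $w_B$ is thin in each of the following cases:
\begin{enumerate}[(a)]
\item $B$ contains $k-1$ and $k$ and meets $T$;
\item $B$ contains $[0,k-2]$ and $k$, omits $k-1$ and meets $T$;
\item $B=[0,k]$.
\end{enumerate}
Then $w_{-k}$ is thin.
\end{lemma}

\begin{proof}
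\emph{Step 1.} For $1\le j\le k-2$ insert a vertex $j'$ between $j$ and $j+1$. Let $y$ be the $j$-wedge for which $y_{-j'}=w$ and $y_{-(j-1)}$ is $w_{-(j-1)}$ with the vertex $j+1$ doubled. It is also admissible at $j'$, because a face containing $j,j',j+1$ either contains $j-1$ or is degenerate. Let $\psi_jw$ be $y_{-j}$, with $j'$ renamed $j$.

We claim that $\psi_jw$ again satisfies (a)--(c). If $B$ omits $j-1$ or $j$, which can happen only in case (a), then $(\psi_jw)_B$ is degenerate or is a face of $w$ of type (a). Otherwise we apply \axs{R} at $j$ to $y_{B\cup\{j'\}}$. Its facet omitting $j'$ is $w_B$. If $j+1\in B$, its facet omitting $j-1$ and its back face are degenerate. If $j+1\notin B$, they are the faces of $w$ on $(B\cup\{j+1\})\setminus\{j-1\}$ and $(B\cup\{j+1\})\cap[j,n]$, which are both of type (a). This proves the claim.

Next, if $(\psi_jw)_{-k}$ is thin then so is $w_{-k}$. This is \axs{R} at $j'$ in $y_{-k}$, whose back face at $j'$ is degenerate and whose facet omitting $j+1$ is admissible at $j$.

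The facet $(\psi_jw)_{-(j-1)}$ is degenerate at $(j,j+1)$ by construction. Suppose that $i<j-1$ and that $w_{-i}$ is degenerate at $(j-1,j)$. By uniqueness of wedges, $y_{-i}$ is then $w_{-i}$ with $j+1$ doubled, so $(\psi_jw)_{-i}$ is degenerate at $(j,j+1)$. Put $p=k-2$ and replace $w$ by $\psi_p\cdots\psi_1w$. We may thus assume that
\begin{equation}\label{folded}
w_{-i}\text{ is degenerate at }(p,k-1)\text{ for every }i<p.
\end{equation}

\emph{Step 2.} By (c) and \eqref{folded}, $w_{[0,k]}$ is admissible at $k-1$. Let $x$ be the $(\{p\},k-1,T)$-wedge on $[n]\setminus\{k\}$ which agrees with $w$ on $[n]\setminus\{p,k\}$ and on $[0,k-1]$. Let $w'$ be the $(k-1)$-wedge with $w'_{-k}=x$ and $w'_{-p}=w_{-p}$. Since $x$ is thin, it is enough to prove that $w'=w$.

Uniqueness of $(k-1)$-wedges gives $w'_{[0,k]}=w_{[0,k]}$. Also $w'$ satisfies (a), by admissibility when $p\in B$ and by $w'_{-p}=w_{-p}$ otherwise. Now let $B$ contain $p$ and $k$, omit $k-1$ and meet $T$. Then $w'_B$ is thin, by \axs{R} at $k-1$ in $w'_{B\cup\{k-1\}}$: the facet omitting $p$ and the back face are of type (a), and the facet omitting $k$ is a thin face of $x$. The face $w_B$ is thin too. This is (b) if $[0,p]\subseteq B$, and otherwise \eqref{folded} identifies $w_B$ with the face of type (a) obtained by replacing $p$ by $k-1$.

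So $w_{-(k-1)}$ and $w'_{-(k-1)}$ are $(\{p\},k,T)$-wedges of the same data, and are equal. By (a), $w$ and $w'$ are now $(\{k-1\},k,T)$-wedges of the same data.
\end{proof}

\begin{cor}\label{foldcor}
The axiom \ax{T}{n,n-1} holds in $X$ for all $n$, and hence so does every \ax{R}{n,k}. If $k\ge2$ and a $([0,k-1],k,[k+1,n])$-wedge $w$ has thin front face at $k$, then $w_{-k}$ is thin.
\end{cor}

\begin{proof}
These are instances of lemma~\ref{fold}, apart from \ax{T}{2,1}, which is in corollary~\ref{tempered}.
\end{proof}

\subsection{Prisms}

\begin{notation}
Let $\Pi_m=\Delta[1]\times\Delta[m]$, with projection $\pr$ to $\Delta[m]$, \emph{lower} vertices $i=(0,i)$ and \emph{upper} vertices $\bar\imath=(1,i)$. A simplex is \emph{vertical} if it has a pair $j,\bar\jmath$ as consecutive vertices, and \emph{bent} if this pair is preceded by a further vertex. By (V1), a non-degenerate simplex is thin in $I\otimes\Delta[m]$ iff it is bent. The non-degenerate simplices whose projection has image $[m]$ are
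\[
s_j=(0,\dots,j,\bar\jmath,\dots,\bar m)\quad(0\le j\le m),\qquad
v_j=(0,\dots,j-1,\bar\jmath,\dots,\bar m)\quad(0\le j\le m+1).
\]
Thus $v_{m+1}$ is the lower end and $v_0$ the upper end. Omitting $j$ or $\bar\jmath$ from $s_j$ gives $v_j$ or $v_{j+1}$ respectively. Its other facets are vertical and lie over proper faces of $\Delta[m]$. The same notation applies over any non-empty $J\subseteq[m]$, and $s_0^J$ denotes the simplex $s_0$ over $J$. Below, $K$ is a non-empty finite linear order, regarded as a simplex, and $\kappa$ is a subset of $K$.
\end{notation}

\begin{lemma}[transport]\label{transport}
Suppose given compatible simplicial maps to $X$ from $K\star v_{m+1}$ and from $\Pi_m$, the second of which makes bent simplices thin. They extend uniquely to a map $K\star\Pi_m\to X$ which makes $\kappa\star\sigma$ thin whenever $\kappa\ne\emptyset$ and $\sigma$ is vertical.
\end{lemma}

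\begin{proof}
Take the pairs $(\kappa,J)$ of non-empty sets in order of increasing size. Over $J$, fill $\kappa\star s_j$ at $j$, for $j$ decreasing to $0$. This supplies $\kappa\star v_j$. Each proper face needed for admissibility is an earlier filler or a bent simplex of $\Pi_m$, and each step is forced.
\end{proof}

\begin{defn}[unfoldings]
An \emph{unfolding} is a simplicial map $\Omega\colon K\star\{b\}\star\Pi_m\to X$ such that
\begin{enumerate}[(U1)]
\item on $\{b\}\star\Pi_m$ it is the composite of $\{b\}\star\pr$ with a simplex $\beta$ on $\{b\}\star[m]$;
\item $\kappa\star b\star\sigma$ is thin when $\kappa\ne\emptyset$ and $\sigma$ is vertical or lies in the lower end;
\item $\kappa\star\sigma$ is thin when $\sigma$ is bent.
\end{enumerate}
Its \emph{top} is its value on $K\star b\star v_0$, and its \emph{side} is its restriction to $K\star\Pi_m$. Let $\hat z$ be its value on $K\star b$. By (U2), its value on $K\star b\star v_{m+1}$ is the $(K,b,[m])$-wedge of $\hat z$ and $\beta$. We write $\hat z\cdot\beta$ for the facet of this wedge which omits $b$.
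\end{defn}

\begin{lemma}[unfolding lemma]\label{unfold}
\leavevmode
\begin{enumerate}[(i)]
\item Every simplex on $K\star b\star[m]$ is the top of a unique unfolding.
\item Fix $\hat z$ and $\beta$, agreeing at $b$. Every map $h\colon K\star\Pi_m\to X$ which agrees with $\beta\circ\pr$ on $\Pi_m$, has lower end $\hat z\cdot\beta$ and satisfies \textup{(U3)} is the side of a unique unfolding with these $\hat z$ and $\beta$.
\item If an unfolding has top $y$ and side $h$, and $\kappa$ and $J$ are non-empty, then $y_{\kappa\star b\star J}$ is thin iff $h(\kappa\star s_0^J)$ is thin.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over $J=[m]$, the other cases being identical, and take $\kappa\neq\emptyset$. In an unfolding, $\kappa\star b\star s_j$ is admissible at $j$ for all $j$, and $\kappa\star s_j$ is admissible at $j$ for $j\ge1$. Their back faces at $j$ are degenerate by (U1). The simplex $\kappa\star b\star v_{m+1}$ is thin, so applying \axs{R} to $\kappa\star b\star s_j$ for $j=m,\dots,1$ we find that
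\begin{equation}\label{star}
\kappa\star b\star\sigma\text{ is thin whenever the first vertex of $\sigma$ is lower.}
\end{equation}
Hence $\kappa\star b\star s_0$ is also admissible at $b$, and its back face there is degenerate. Its facet omitting $\max\kappa$ is thin by (U1) or (U2), and its facet omitting $\bar0$ is thin by \eqref{star}. The facets omitting $0$ and $b$ are the two simplices in (iii). So \axs{R} at $b$ and \axs{R} at $0$ give the two implications of (iii).

For (i), begin with the top, with (U1) and with the wedge over the lower end. Take the pairs $(\kappa,J)$ in order of increasing size. For $j=m,\dots,1$ fill $\kappa\star s_j$ and then $\kappa\star b\star s_j$ at $j$, which supplies $\kappa\star v_j$ and $\kappa\star b\star v_j$. The argument for \eqref{star} now applies to this pair, so we may fill $\kappa\star b\star s_0$ at $b$, which supplies $\kappa\star s_0$. This accounts for every simplex, and (U2) and (U3) hold by construction. By the first paragraph each step is forced.

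For (ii), begin with $h$, with (U1) and with the wedge. Take the pairs in the same order and fill $\kappa\star b\star s_j$ at $j$ for $j=m,\dots,0$. Again each step is forced.
\end{proof}

\begin{lemma}\label{left}
Every axiom \ax{L}{n,k} holds in $X$.
\end{lemma}

\begin{proof}
For $k=1$ this follows from \ax{R}{n,1}. Let $k\ge2$ and let $w$ satisfy the hypotheses of \ax{L}{n,k}. Put $K=[0,k-1]$ and $b=k$, identify $[k+1,n]$ with $[m]$, and let $h$ be the side of the unfolding of $w$. By corollary~\ref{foldcor}, $h(K\star v_{m+1})$ is thin. By lemma~\ref{unfold}(iii), $h(\kappa\star s_0^J)$ is thin in each of three cases:
\[
k-1\in\kappa\text{ and }0\in J;\qquad
(\kappa,J)=(K\setminus\{k-1\},[m]);\qquad
(\kappa,J)=(K,[m]\setminus\{0\})\text{ with }m\geq1.
\]
Together with (U3), these say that for each $j\in[m]$ the simplex $h(K\star s_j)$ is admissible at $j$ and that its facet omitting the predecessor of $j$ is thin. Its back face is degenerate. Applying \axs{R} for $j=m,\dots,0$ shows that $h(K\star v_0)=w_{-k}$ is thin.
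\end{proof}

\section{The Path Category Construction}\label{paths}

\subsection{Slices and their Products}

\begin{defn}[slices]
Let $z$ be a simplex of $X$ with vertex set $K$. The $m$-simplices of the slice $X_{z/}$ are the simplices $y$ on $K\star[m]$ which extend $z$. Write $y^\kappa$ for the face of $y$ on $\kappa\star[m]$, and call $y^\emptyset$ the \emph{base} of $y$. We say that $y$ is \emph{$\kappa$-thin} if $y^\kappa$ is thin in $X$.

For a vertex $c$ of $X$, let $X(z,c)\subseteq X_{z/}$ consist of the simplices whose base is constant at $c$. We stratify it by making a simplex of positive dimension thin iff it is $\kappa$-thin for all $\kappa\ne\emptyset$.
\end{defn}

\begin{lemma}
The stratified set $X(z,c)$ is complicial.
\end{lemma}

\begin{proof}
Corollary~\ref{tempered} gives \axs{D}. A simplex of $X(z,c)$ is admissible at a vertex iff it is admissible at that vertex as a simplex of $X$. A wedge formed in $X$ from two simplices of $X(z,c)$ has constant base, by uniqueness. So lemma~\ref{wedge} gives \axs{F}. Finally \axs{T} follows by applying \axs{R} to each $y^\kappa$, whose back face is degenerate.
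\end{proof}

\begin{defn}[products]\label{product}
Let $\alpha\in X(z,b)$ and $\beta\in X_{b/}$ be $m$-simplices. Composing $\beta$ with $e$ gives a map $\Pi_m\to X$ under which bent simplices become degenerate. Lemma~\ref{transport} extends this map and $\alpha$ to a \emph{prism} $K\star\Pi_m\to X$. We define $\alpha\cdot\beta\in X_{z/}$ to be its upper end.

By uniqueness, this is a simplicial map $X(z,b)\times X_{b/}\to X_{z/}$, and $(\alpha\cdot\beta)^\kappa=\alpha^\kappa\cdot\beta$ for $\kappa\ne\emptyset$. If $\alpha$ is constant at a vertex $\hat z$ of $X(z,b)$, the prism is obtained from the $(K,b,[m])$-wedge of $\hat z$ and $\beta$ by composing with $K\star e$. So $\alpha\cdot\beta=\hat z\cdot\beta$ in our earlier notation.
\end{defn}

\begin{lemma}\label{cleave}
Let $\kappa\ne\emptyset$. Suppose that $\alpha$ is $\kappa$-thin, and that $\beta$ is $b$-thin or $|\kappa|\ge2$. Suppose also that for each $j\in[m]$ either $\alpha_{[0,j]}$ is $\kappa$-thin or $\beta_{[j,m]}$ is $b$-thin. Then $\alpha\cdot\beta$ is $\kappa$-thin.
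\end{lemma}

\begin{proof}
In the prism, $\kappa\star s_j$ is admissible at $j$, with front face $(\alpha_{[0,j]})^\kappa$ and back face $(\beta_{[j,m]})^b$. Its facet omitting the predecessor of $j$ is thin by the defining property of the prism, except when $j=0$ and $|\kappa|=1$, in which case it is $\beta^b$. So by \axs{L} or \axs{R}, thinness passes from $\kappa\star v_{j+1}$ to $\kappa\star v_j$. It therefore passes from $\alpha^\kappa$ to $(\alpha\cdot\beta)^\kappa$.
\end{proof}

\begin{lemma}[the path category]\label{pathcat}
Products give stratified maps $X(z,b)\otimes X(b,c)\to X(z,c)$, which are associative and have degenerate edges as units. In particular the vertices of $X$ and the homs $X(a,b)$ form a Gray $\omega$-category $\Pa X$, functorially in $X$.
\end{lemma}

\begin{proof}
The maps are stratified by (V1) and lemma~\ref{cleave}. The unit laws hold because the evident degenerate prisms satisfy the condition of lemma~\ref{transport}.

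For associativity, regard the prism which defines $\beta\cdot\gamma$ as a map $\tilde\beta\colon\Pi_m\to X_{b/}$, and consider
\[
\Pi_m\to X_{z/},\qquad\sigma\mapsto\alpha(\pr\sigma)\cdot\tilde\beta(\sigma).
\]
Its ends are $\alpha\cdot\beta$ and $\alpha\cdot(\beta\cdot\gamma)$, and its base is $\gamma\circ e$. Let $\sigma$ be vertical, with its pair $j,\bar\jmath$ in positions $i,i+1$. The front faces of $\alpha(\pr\sigma)$ which end after $i$ are degenerate. The back faces of $\tilde\beta(\sigma)$ which begin at or before $i$ are $b$-thin. By lemma~\ref{cleave} the image of $\sigma$ is $\kappa$-thin for all $\kappa\ne\emptyset$. So this map is the prism which defines $(\alpha\cdot\beta)\cdot\gamma$.
\end{proof}

\subsection{Slices as Comma Objects}

Let $\hat z$ be a simplex on $K\star b$, with face $z$ on $K$, so that $\hat z$ is also a vertex of $X(z,b)$. The side of the unfolding of an $m$-simplex $y\in X(\hat z,c)$ is, by (U3), a stratified map $h_y\colon I\otimes\Delta[m]\to X(z,c)$. Its ends are $\hat z\cdot y^b$ and $y^K$.

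\begin{lemma}\label{comma}
The assignment $y\mapsto(y^b,h_y)$ is an isomorphism of stratified sets
\[
X(\hat z,c)\;\cong\;\{(\beta,h)\in X(b,c)\times(I\Rightarrow X(z,c))\mid h\text{ has lower end }\hat z\cdot\beta\}.
\]
It commutes with restriction to non-empty subsets of $K$. Furthermore $h_{y\cdot\gamma}(\sigma)=h_y(\sigma)\cdot\gamma(\pr\sigma)$ for every $m$-simplex $\gamma\in X(c,c')$.
\end{lemma}

\begin{proof}
The map is bijective by lemma~\ref{unfold}(i) and (ii). By uniqueness it commutes with simplicial operators and with restrictions. By (V2), the pair $(y^b,h_y)$ is thin iff $y^b$, $\hat z\cdot y^b$, $y^K$ and $h_y(s_0)$ are thin. The second of these conditions follows from the first. By lemma~\ref{unfold}(iii), the last says that $y$ is $(\kappa\star b)$-thin for all non-empty $\kappa\subseteq K$. So the conditions together say that $y$ is thin.

Regard the unfolding of $y$ as a map $\Omega\colon\Pi_m\to X(\hat z,c)$, and put $\Omega'(\sigma)=\Omega(\sigma)\cdot\gamma(\pr\sigma)$. This has top $y\cdot\gamma$ and satisfies (U1). We obtain (U2) and (U3) from lemma~\ref{cleave}, applied with $\kappa\star b$ and $\kappa$ respectively. If $\sigma$ lies in the lower end then so do all of its front faces. If $\sigma$ is vertical or bent, with its pair in positions $i,i+1$, then so are its front faces which end after $i$, while the back faces of $\gamma(\pr\sigma)$ which begin at or before $i$ are degenerate. Thus $\Omega'$ is the unfolding of $y\cdot\gamma$.
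\end{proof}

\section{The Nerve of a Gray $\omega$-Category}\label{nerves}

\subsection{Cubes and Nerves}

\begin{notation}[cubes]
Write $I^d$ for the $d$-fold tensor power of $I$, with coordinates $t_l$. By (V1), an $r$-simplex of $I^d$ fails to be thin iff there are coordinates $l_1<\dots<l_r$ such that $t_{l_s}$ increases at its $s^{\text{th}}$ step. A \emph{cell} is a subcube obtained by fixing some coordinates. Its \emph{principal simplex} raises the free coordinates one at a time, in order, and is its only non-thin simplex of top dimension. The principal simplex of a product of cells is the cylinder of their principal simplices. Given a map $I^d\to H$, we call a cell \emph{thin} if its principal simplex has thin image.
\end{notation}

\begin{defn}[the nerve, cf.~\cite{VerityII}]
For $i<j$ let $Q_{ij}$ be the cube with coordinates $t_l$ for $i<l<j$. We identify a vertex of it with the \emph{path} $S=\{i,j\}\cup\{l\mid t_l=0\}$. The face $t_l=0$ is $Q_{il}\otimes Q_{lj}$.

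An $n$-simplex $x$ of the \emph{nerve} $\N\C$ of a Gray $\omega$-category consists of objects $x_0,\dots,x_n$ and stratified maps $x\cu{i,j}\colon Q_{ij}\to\C(x_i,x_j)$ such that
\begin{equation}\label{functorial}
x\cu{i,j}|_{t_l=0}=x\cu{i,l}\cdot x\cu{l,j}\qquad(i<l<j).
\end{equation}
A simplicial operator $\varphi$ acts by composition with the maps $S\mapsto\varphi(S)$, with one-point paths sent to identities. These maps are stratified by the above description of non-thin simplices. In particular the facet $x_{-l}$ is obtained by setting $t_l=1$.

A $1$-simplex is thin if it is degenerate. An $n$-simplex with $n\ge2$ is thin if the top cell of $x\cu{0,n}$ is thin. Degenerate simplices are then thin, for reasons of dimension.
\end{defn}

\begin{lemma}[filling boxes]\label{box}
Let $H$ be complicial and $1\le k\le d$. Let $E\subseteq I^d$ be the union of the faces $t_k=0$, $t_{k-1}=1$ and $t_{k+1}=1$, ignoring coordinates which do not exist. Every stratified map $E\to H$ has a unique extension to $I^d$ in which every cell with $t_k$ free and with neither of $t_{k\pm1}$ fixed at $1$ is thin.
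\end{lemma}

\begin{proof}
Write $I^d=U\otimes M\otimes V$, where $M$ has the coordinates $k-1,k,k+1$, and transpose to maps $M\to(U\Rightarrow H)\Leftarrow V$. By repeated use of (V2), a cell of $M$ is thin for the transpose iff all of its products with cells of $U$ and $V$ are thin. So we may assume that $I^d=M$.

If $d=1$ the result is \axs{D}. If $d=2$, the conditions say that both triangles and one edge out of $00$ are thin. By corollary~\ref{tempered} that edge and the triangle containing it are degenerate. The other triangle is the wedge of the two edges of $E$.

Let $d=3$ and $k=2$. We require the edge $(000,010)$, the triangles $(000,010,011)$ and $(000,100,110)$, and the principal $3$-simplex to be thin. Then \ax{T}{3,2}, applied to $(000,010,011,111)$, makes $(000,010,111)$ thin. So every simplex containing $000$ and $010$ is thin, and hence degenerate at that edge. An extension therefore factors through the stratified retraction $010\mapsto000$ onto the subcomplex $M'$ of simplices avoiding $010$, and this factorisation takes care of the first two requirements. Now $M'$ is obtained from $E$ by filling the following simplices in turn, at the underlined vertices:
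\begin{gather*}
(000,\ul{001},111),\quad(000,\ul{001},011),\quad(000,\ul{100},110),\quad(000,\ul{001},101,111),\\
(000,\ul{001},011,111),\quad(000,100,\ul{101},111),\quad(000,\ul{100},110,111).
\end{gather*}
All seven must be thin, and each horn is admissible. The only other thin non-degenerate simplex of $M'$ outside $E$ is $(000,011,111)$. Its image is thin by \ax{T}{3,1} applied to the fifth filler.
\end{proof}

\begin{lemma}\label{nervegc}
The nerve $\N\C$ is Gray-complicial.
\end{lemma}

\begin{proof}
Axiom \axs{D} holds by definition. By \eqref{functorial}, a cell of $x\cu{i,j}$ is a product of top cells of faces of $x$, so it is thin if one of those factors is thin. It follows that $x$ is $k$-admissible iff for all $i<k<j$ the cube $x\cu{i,j}$ satisfies the thinness condition of lemma~\ref{box} at the coordinate $k$.

Suppose given compatible facets $x_{-(k-1)}$ and $x_{-(k+1)}$. They provide the cubes $x\cu{i,j}$ with $j\le k$ or $i\ge k$. For $i<k<j$, they and \eqref{functorial} at $l=k$ prescribe $x\cu{i,j}$ on $E$, so lemma~\ref{box} gives a unique candidate for it. We must check \eqref{functorial} for $l\ne k$. If $l<k$, transpose its two sides to maps $Q_{lj}\to(Q_{il}\Rightarrow\C(x_i,x_j))$. These agree on the subcomplex $E$ of $Q_{lj}$ and both satisfy the thinness condition, so they are equal by lemma~\ref{box}. The case $l>k$ is dual. Thus $k$-wedges exist uniquely, and \axs{F} holds.

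Now let $x$ satisfy the hypotheses of \ax{R}{n,k} with $k\le n-2$, and put $H=\C(x_0,x_n)$. In $x\cu{0,n}$, those faces $t_{k\pm1}=1$ which exist are thin because $x_{-(k\pm1)}$ are thin. The face $t_k=0$ is thin because the back face of $x$ is thin and has dimension at least $2$. So $E$ is mapped into the complicial set $|H|_{n-3}$ of (V3). By existence of extensions there and uniqueness in $H$, so is the whole cube. In particular its face $t_k=1$ is thin, which says that $x_{-k}$ is thin.
\end{proof}

\subsection{Paths in a Nerve}

\begin{lemma}\label{PN}
There is a natural isomorphism $\theta\colon\C\cong\Pa\N\C$.
\end{lemma}

\begin{proof}
Label the vertices of an $m$-simplex of $(\N\C)(a,b)$ as $a,0,\dots,m$. By \eqref{functorial}, such a simplex amounts to a cube $\phi\colon I^m\to\C(a,b)$, from $a$ to $m$, whose restriction to each face $t_l=0$ is independent of the later coordinates.

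Let $\mu\colon I^m\to\Delta[m]$ send a path to its first vertex after $a$. This map is stratified, because a step at which $\mu$ increases must delete the current first vertex. It sends the principal simplex to the top simplex. We claim that each $\phi$ as above is $\alpha\circ\mu$ for a unique $\alpha\in\C(a,b)_m$. Indeed, by induction applied to the transpose $I^{m-1}\to(I\Rightarrow\C(a,b))$, the cube $\phi$ factors through $I\otimes\mu$. The resulting map on $I\otimes\Delta[m-1]$ has constant lower end, so by (V4) it factors through $e$, and $e\circ(I\otimes\mu)=\mu$. We obtain stratified isomorphisms $\theta\colon\C(a,b)\cong(\N\C)(a,b)$ which preserve identities.

To compare compositions, we exhibit the prism defining $\theta\alpha\cdot\theta\beta$ for $m$-simplices $\alpha\in\C(a,b)$ and $\beta\in\C(b,c)$. On $\Pi_m$ it must be $\theta\beta\circ e$. Given a simplex $\sigma$ of $\Pi_m$, it remains to give the cubes of $a\star\sigma$ which start at $a$. For a cube ending at a lower vertex take $\alpha\circ\pr\circ\mu$. For a cube $I^d$ ending at an upper vertex, let $\bar\mu$ send a path to its first upper vertex, and take
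\[
I^d\xrightarrow{(\pr\mu,\ \pr\bar\mu)}\Delta[m]\otimes\Delta[m]\xrightarrow{\alpha\otimes\beta}\C(a,b)\otimes\C(b,c)\longrightarrow\C(a,c).
\]
The first map is stratified. For if the image of a simplex is not thin, then $\mu$ increases at each of its first $p$ steps, for some $p$, and $\bar\mu$ increases at each later step. Choose the first vertex deleted at each step of the first kind, and the first upper vertex deleted at each step of the second kind. These vertices increase strictly, so the simplex is not thin.

These formulae satisfy \eqref{functorial} and are natural in $\sigma$. If $\sigma$ is vertical, the step of the principal simplex which deletes $j$, just before $\bar\jmath$, changes neither $\pr\mu$ nor $\pr\bar\mu$. So $a\star\sigma$ is thin, and we have the required prism. Its ends are $\theta\alpha$ and $\theta(\alpha\cdot\beta)$.
\end{proof}

\subsection{Reconstruction}

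\begin{lemma}\label{NP}
For Gray-complicial $X$ there is a natural isomorphism $X\cong\N\Pa X$.
\end{lemma}

\begin{proof}
By induction on $r$ we attach cubes $z\cu{i,l}$ in $\Pa X$ to each $r$-simplex $z$ of $X$ and prove the following statement.
\begin{quote}
Naturally in the stratified set $A$, maps $f\colon A\to X(z,c)$ correspond bijectively to families of maps $f_i\colon I^{r-i}\otimes A\to X(z_i,c)$, for $0\le i\le r$, which satisfy $f_i|_{t_l=0}=z\cu{i,l}\cdot f_l$ for $i<l\le r$. Furthermore $(f\cdot g)_i=f_i\cdot g$ for every $g\colon A'\to X(c,c')$.
\end{quote}
For $r=0$ there is nothing to prove. Let $\hat z$ be an $(r+1)$-simplex with last vertex $b$ and $z=\hat z_{[0,r]}$. Its cubes are those of $z$, together with the family $\hat z\cu{i,r+1}$ corresponding to the vertex $\hat z\colon\Delta[0]\to X(z,b)$. By lemma~\ref{comma}, a map $f\colon A\to X(\hat z,c)$ amounts to maps $\beta\colon A\to X(b,c)$ and $h\colon I\otimes A\to X(z,c)$ such that $h$ has lower end $\hat z\cdot\beta$. Put $f_{r+1}=\beta$ and $f_i=h_i$ for $i\le r$. By the inductive hypothesis, including its last clause, the condition on the lower end is equivalent to the equations $f_i|_{t_{r+1}=0}=\hat z\cu{i,r+1}\cdot f_{r+1}$. The last clause for $\hat z$ follows from the last assertion of lemma~\ref{comma}. This completes the induction.

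Taking $A=\Delta[0]$, we see inductively that passing to cubes is a bijection $u\colon X_n\to(\N\Pa X)_n$, natural in $X$.

The map $u$ commutes with the last face operator by construction. For the others it suffices to check that, for $r\ge1$, omitting the vertex $l$ from $z$ has the effect of discarding $f_l$ and setting $t_l=1$. If $l$ is the last vertex, this holds because the upper end of $h_y$ is $y^K$. If $r=1$ and $l=0$, it is the definition of $f_1$. Otherwise it follows by induction, since lemma~\ref{comma} commutes with restriction in $K$.

The map $u$ preserves and reflects thinness. For $n=1$ this is \axs{D}. For $n\ge2$, the cube $x\cu{0,n}$ is obtained from the vertex $x$ of $X(x_{[0,n-1]},x_n)$ by $n-1$ applications of lemma~\ref{comma}. Each of these passes from a simplex $y$ to $h_y$, and replaces the image $y$ of one principal simplex by the image $h_y(s_0)$ of the next. By lemma~\ref{unfold}(iii), $y$ is thin as a simplex of $X$ iff $h_y(s_0)$ is.

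Finally $u^{-1}$ preserves faces and thinness, so it is simplicial by corollary~\ref{tempered}.
\end{proof}

\begin{thm}[the Street-Roberts theorem for Gray $\omega$-categories]\label{main}
The nerve $\N$ is a fully faithful functor from Gray $\omega$-categories to stratified sets. For a stratified set $X$ the following are equivalent:
\begin{enumerate}[(i)]
\item $X$ is isomorphic to the nerve of a Gray $\omega$-category;
\item $X$ is Gray-complicial;
\item $X$ satisfies \axs{D}, and satisfies \ax{F}{n,k}, \ax{R}{n,k} and \ax{L}{n,k} for all $0<k<n$.
\end{enumerate}
\end{thm}

\begin{proof}
By lemmas~\ref{pathcat}, \ref{nervegc}, \ref{PN} and~\ref{NP}, the functors $\N$ and $\Pa$ are inverse equivalences between Gray $\omega$-categories and Gray-complicial sets. Corollary~\ref{foldcor} and lemma~\ref{left} show that (ii) implies (iii), and the converse is trivial.
\end{proof}

\section{The Street-Roberts Theorem Revisited}\label{revisited}

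\subsection{The Interchange Law}

The $p$-cells of a Gray $\omega$-category are represented by $(p-1)$-simplices of its homs. The interchanger of a $p$-cell and a $q$-cell is represented by the composite of the cylinder of two such simplices.

\begin{thm}[thinness as interchange]\label{interchange}
Let $X$ be Gray-complicial and $p,q\ge2$. Then $X$ satisfies \ax{T}{p+q,p} iff the composition of $\Pa X$ carries every cylinder of a $(p-1)$-simplex and a $(q-1)$-simplex to a thin simplex. Furthermore $X$ is complicial iff that composition is stratified on the cartesian products $X(a,b)\times X(b,c)$, in which a pair is thin iff both components are.
\end{thm}

\begin{proof}
Both components of such a cylinder are degenerate, of dimension $m=p+q-2$. It satisfies the hypotheses of lemma~\ref{cleave} except perhaps at $j=p-1$, and that step of the proof is an instance of \ax{T}{p+q,p}. Conversely, identify $X$ with $\N\Pa X$. If these cylinders become thin, then the face $t_p=0$ of $x\cu{0,p+q}$ is always thin. The last paragraph of the proof of lemma~\ref{nervegc} then gives \ax{T}{p+q,p}.

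If $X$ is complicial, the proof of lemma~\ref{cleave} requires only that $\alpha$ and $\beta$ be thin. Conversely, the above cylinders are thin in the cartesian product, so we obtain \ax{T}{n,k} for $2\le k\le n-2$. The cases $k=1$ and $k=n-1$ hold in every Gray-complicial set.
\end{proof}

\begin{obs}[comparison with Street's nerve]
For complicial $X$, our $\Pa X$ is the left handed path category of~\cite[\S9.1]{Verity}. Its homs consist of the maps $I\otimes\Delta[m]\to X$ with constant ends, and these agree with ours by (V2) and (V4). Its composition is witnessed by stratified maps $\Delta[2]_t\otimes\Delta[m]\to X$, where $\Delta[2]_t$ is the thin triangle. We obtain such a witness from the prism $a\star\Pi_m\to X$ of definition~\ref{product} by collapsing $\{0\}\times\Delta[m]$ to $a$. Indeed, a thin simplex with exactly one vertex over $0$ becomes degenerate or of the form $a\star\sigma$ with $\sigma$ vertical, and all other thin simplices become degenerate.

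Define $\C^\circ(a,b)=\C(b,a)^\circ$. Condition (iii) of theorem~\ref{main} is self-dual, so that theorem holds equally for the mirror image nerve $\C\mapsto\N(\C^\circ)^\circ$. By~\cite[\S11.5]{Verity}, the mirror image path category of the Street nerve of an $\omega$-category is obtained by applying Street's nerve to its homs. Hence the mirror image nerve restricts to Street's nerve on strict $\omega$-categories, and theorem~\ref{main} extends Verity's equivalence.
\end{obs}

\subsection{Independence of the Axioms}

Let $K(\Z,a)$, for $a\ge1$, be the simplicial set whose $m$-simplices are the normalised integral $a$-cocycles on $\Delta[m]$. Make a simplex of positive dimension thin unless it is a non-zero $a$-simplex. The cocycle equation shows that this is a complicial set.

\begin{lemma}\label{twist}
Let $n=a_1+\dots+a_r$ with $1\le a_i\le n-2$, and call the proper partial sums \emph{cuts}. There is a stratified set $X$ which satisfies all of Roberts' axioms except that \ax{T}{n,k} fails when $k$ is a cut. If $r\ge3$ then \ax{R}{n,a_1} also fails.
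\end{lemma}

\begin{proof}
Let $Z=\prod_iK(\Z,a_i)$, and let $c$ be the cup product of the tautological cocycles. The cuts divide $[n]$ into blocks which overlap at their endpoints. For an $n$-simplex $z$, the integer $c(z)$ is the product over $i$ of the value of its $i^{\text{th}}$ component on the $i^{\text{th}}$ block.

Let the $m$-simplices of $X$ be the pairs $(z,t)$, where $z\in Z_m$ and $t$ is a normalised $(n-1)$-cochain on $\Delta[m]$ with $\delta t=z^*c$. Call $(z,t)$ thin if $z$ is thin and, in the case $m=n-1$, also $t=0$. Then \axs{D} holds. So does \ax{F}{m,k}, since the cochain on a thin filler is zero if $m\le n-1$, is determined by $\delta t=z^*c$ if $m=n$, and is given by the horn if $m>n$. In the last case it satisfies $\delta t=z^*c$ because $\delta c=0$. The axioms \ax{T}{m,k} with $m\ne n$ are inherited from $Z$.

All simplices of $Z$ of dimension at least $n-1$ are thin. So \ax{T}{n,k} holds in $X$ iff $c$ vanishes on all $k$-admissible $n$-simplices of $Z$. If $k$ is not a cut then one block contains $k-1,k,k+1$, and $c$ does vanish.

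Suppose that $k$ is a cut. Let the $i^{\text{th}}$ component of $z_0\in Z_n$ be the pullback of the generating cocycle of $\Delta[a_i]$ along the surjection $[n]\to[a_i]$ which is bijective on the $i^{\text{th}}$ block. The $k$-wedge $z$ of the facets of $z_0$ omitting $k\pm1$ has the same front and back faces as $z_0$. Thus $c(z)=c(z_0)=1$, and \ax{T}{n,k} fails. If $k=a_1$ and $r\ge3$, the back face has first component zero and dimension greater than $a_2,\dots,a_r$. It is therefore thin, so \ax{R}{n,k} fails as well.
\end{proof}

\begin{lemma}\label{nofill}
For each $0<k<n$ there is a stratified set which satisfies all of Roberts' axioms except \ax{F}{n,k}. There is also one which satisfies all of them except \axs{D}.
\end{lemma}

\begin{proof}
For the second claim, take $K(\Z,1)$ with all simplices of positive dimension thin.

For the first, consider the complicial set $K(\Z,n-1)\times\Delta[1]$. Call an $(n-1)$-simplex \emph{bad} if its \emph{weight} in $\Z$ is non-zero and exactly $k$ of its vertices lie over $0$. Let $X$ consist of the simplices with no bad face, with the inherited thinness. It satisfies \axs{D}, \axs{T} and uniqueness of fillers. Filling a horn in a dimension other than $n$ creates no bad face.

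In a $j$-admissible $n$-simplex $x$, the weight of $x_{-j}$ is the sum of the weights of $x_{-(j\pm1)}$, and the other facets have weight zero. If $j\ne k$ and $x_{-j}$ has exactly $k$ vertices over $0$, then so do $x_{-(j\pm1)}$. Hence \ax{F}{n,j} holds in $X$. On the other hand, let $x$ have $k+1$ vertices over $0$, with weight $1$ on $x_{-k}$ and $x_{-(k+1)}$ and weight $0$ on the other facets. Its $k$-horn is admissible and lies in $X$, but $x_{-k}$ is bad.
\end{proof}

\begin{thm}[the minimal sets of axioms]\label{minimal}
\leavevmode
\begin{enumerate}[(i)]
\item None of the axioms in definition~\ref{gc} follows from the others.
\item A subset of Roberts' axioms characterises the nerves of strict $\omega$-categories among stratified sets if and only if it contains \axs{D}, every \ax{F}{n,k}, every \ax{T}{n,k} with $2\le k\le n-2$, and for each $n\ge3$ at least one of \ax{T}{n,1} and \ax{T}{n,n-1}.
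\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{nofill} shows that \axs{D} and each \ax{F}{n,k} are needed in both parts. For $1\le k\le n-2$, lemma~\ref{twist} applied to $(k,n-k-1,1)$ violates \ax{R}{n,k} and no other axiom of definition~\ref{gc}. This proves (i). For $k=1$ the same example violates only \ax{T}{n,1} and \ax{T}{n,n-1} among Roberts' axioms. For $2\le k\le n-2$ the example given by $(k,n-k)$ violates only \ax{T}{n,k}. So the condition in (ii) is necessary.

Conversely, let $X$ satisfy a set of axioms as in (ii). By (V5) it suffices to prove all of the axioms \ax{T}{n,k}, which we do by induction on $n$. Corollary~\ref{tempered} deals with $n=2$. For $n\ge3$ we may assume, by duality, that \ax{T}{n,1} holds and that \ax{T}{n,n-1} is to be proved.

We follow the proof of lemma~\ref{fold} with $k=n-1$. With one exception, it uses thinness axioms only in dimensions at most $n$ and at vertices followed by at least two others, and all of these are available. The exception is the use of \ax{R}{n+1,j}, for $1\le j\le n-3$, to show that $\psi_jw$ itself is thin. This is also available if $j\ge2$.

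For $j=1$, and so $n\geq4$, we argue differently. Let $y$ be the wedge which defines $\psi_1w$. We already know that the $(n-1)$-horn of $\psi_1w$ is admissible, so let $w'$ be its thin filler. Let $y'$ be the $1'$-wedge with $y'_{-1}=w'$ and $y'_{-2}=y_{-2}$. Both of these facets are thin, so $y'_{-1'}$ is thin by \ax{T}{n+1,2}. By uniqueness of $1'$-wedges, $y'$ and $y$ share every facet which omits a vertex other than $1$, $1'$ or $n-1$. They also share the face omitting both $1$ and $1'$. Hence $y'_{-1'}$ is a thin filler of the $(n-1)$-horn of $w$, and equals $w$.

Now $y'$ is admissible at $1$, because a face containing $0,1,1'$ either contains $2$ or is a face of $y$. It has the same facets as $y$ omitting $0$ and omitting $1'$. So $y'=y$, and $\psi_1w=w'$ is thin.
\end{proof}

\end{document}
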